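\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
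\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On punctual Hilbert schemes in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Brian\c{c}on's irreducibility theorem for two-dimensional complete regular local rings of mixed characteristic with perfect residue field, ramified or not. We also prove its extension to Quot schemes and the analogue of the Ellingsrud--Str{\o}mme paving. The moduli spaces are perfect projective schemes inside Witt vector affine Grassmannians. We construct the cells by elementary modifications along a regular divisor, and we exclude small components by a form of Krull's height theorem for rings of Witt vectors.
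\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The punctual Hilbert scheme parametrizes the ideals of colength $n$ in a power series ring $k\pot{x,y}$. It is the most degenerate fiber of the Hilbert--Chow morphism of a smooth surface, and much of the theory of Hilbert schemes of points rests on two facts about it: it is irreducible of dimension $n-1$, and it is paved by affine spaces.

Irreducibility was proved by Brian\c{c}on \cite{Bri77} over the complex numbers. It was extended to large characteristic by Iarrobino \cite{Iar77} and Basili \cite{Bas03}, and to every characteristic by Premet \cite{Pre03}. Ellingsrud--Lehn \cite{EL99} and Baranovsky \cite{Bar97} treated quotients of free modules of higher rank. The paving is due to Ellingsrud--Str{\o}mme \cite{ES87}, and explicit coordinates on its cells are given by Conca--Valla \cite{CV08}. In all of these works the local ring contains a field.

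The local rings of a regular arithmetic surface at closed points do not contain a field. The simplest example, after completion, is the Iwasawa algebra $\Z_p\pot{T}$. For such rings the \emph{number} of ideals of given colength has been known since Lustig \cite{Lus55}, see also Segal \cite{Seg97}, and it is the same as in equal characteristic. A moduli space for these ideals can be defined by means of the Witt vector affine Grassmannian of Zhu \cite{Zhu17} and Bhatt--Scholze \cite{BS17}. Point counts do not tell whether this space has components of small dimension, and the classical proofs use automorphisms of $k\pot{x,y}$, commuting matrices over $k$, or points moving on a surface over $k$.

In this paper we prove irreducibility and the existence of a paving in mixed characteristic.

\subsection{Main results}

Let $k$ be a perfect field of characteristic $p>0$. Let $R$ be a complete regular local ring of dimension two and characteristic zero with residue field $k$. We allow arbitrary ramification, as in $W(k)\pot{x,y}/(p-x^ay^b)$. An ideal $I\subset R$ of finite colength is \emph{curvilinear} if the maximal ideal of $R/I$ is principal.

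\begin{problem}\label{problem}
Do the ideals of colength $n$ in $R$ form an irreducible space in which the curvilinear ideals are dense? Is this space paved by affine spaces?
\end{problem}

This is the case left open by the results recalled above. We know of no earlier treatment of it, nor of a published conjecture. Our main theorem answers both questions, in any rank.

\begin{theorem}[Proposition \ref{prop:rep}, Theorems \ref{thm:paving}, \ref{thm:hilb} and \ref{thm:quot}]\label{thm:main}
Let $n,r\geq 1$.
\begin{enumerate}
\item Representability: The quotients of $R^r$ of length $n$ are the $k$-points of a moduli space $\Quot^n(R^r)$, which is the perfection of a projective $k$-scheme.
\item Paving: The scheme $\Quot^n(R^r)$ is paved by perfect affine spaces. If $c_{n,d}$ is the number of cells of dimension $d$, then
\begin{equation}\label{eq:series}
1+\sum_{n\geq1}\sum_{d\geq 0}c_{n,d}\,q^dt^n=\prod_{i=1}^{r}\prod_{a\geq 1}\frac1{1-q^{ra-i}t^a}.
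\end{equation}
\item Irreducibility: The scheme $\Quot^n(R^r)$ is geometrically irreducible of dimension $rn-1$. On a dense open subset, the quotient is a cyclic module with curvilinear annihilator.
\end{enumerate}
In particular, $\Hilb^n(R):=\Quot^n(R)$ is geometrically irreducible of dimension $n-1$.
\end{theorem}

Part (1) is a direct consequence of \cite{BS17}, and the main assertion is (3). The product in \eqref{eq:series} is the one known in equal characteristic, see \cite{ES87,Moz19}. For $r=1$ and finite $k$ it recovers Lustig's formula.

The paving exists in families in which the ring $R$ itself varies. This allows us to compare cohomology rings.

\begin{theorem}[Theorem \ref{thm:cohomology}]
Let $k$ be algebraically closed and let $\ell\neq p$ be a prime. There is an isomorphism of graded rings
\[
H^*(\Quot^n(R^r),\Z_\ell)\cong H^*(\Quot^n(k\pot{x,y}^r),\Z_\ell).
\]
\end{theorem}

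We record two consequences for Artinian rings.

\begin{corollary}[Corollaries \ref{cor:witt} and \ref{cor:gerstenhaber}]
Let $\Lambda$ be an Artinian local ring of length $n$ whose maximal ideal is generated by two elements.
\begin{enumerate}
\item If its residue field $k$ is algebraically closed of characteristic $p$, then $\Lambda$ is a specialization of the ring $W_n(k)$.
\item Every faithful $\Lambda$-module has length at least $n$.
\end{enumerate}
\end{corollary}

When $\Lambda$ contains a field, (2) is Gerstenhaber's theorem on two commuting matrices \cite{Ger61}. Wadsworth \cite{Wad90} proved it for quotients of a polynomial ring in one variable over a principal ideal domain, and Bergman \cite{Ber13} discusses further extensions.

Our geometric results concern perfect schemes. We do not construct preferred models of finite type, and we do not determine for which $n$ and $r$ the spaces in mixed and in equal characteristic are isomorphic.

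\subsection{Background on perfect schemes and Witt vector lattices}\label{sec:background}

An $\bF_p$-algebra $A$ is perfect if its Frobenius is bijective. Then $A$ is reduced, its residue fields are perfect, and $W(A)$ is $p$-torsion free with $W(A)/p=A$. We write $[a]\in W(A)$ for the Teichm\"uller lift of $a\in A$. Passing from a scheme to its perfection changes neither the topological space nor the \'etale cohomology, see \cite[Appendix A]{Zhu17}. The symbols $\bA^d$ and $\bP^d$ always denote the perfections of affine and projective space. A \emph{paving} of a perfect $S$-scheme is a finite filtration by closed perfect subschemes whose successive differences are isomorphic to affine spaces over $S$.

An \emph{isogeny} is a map of finite projective $W(A)$-modules that becomes an isomorphism after inverting $p$. We use the following result, see \cite[Theorem 8.3]{BS17}.

\begin{theorem}[Bhatt--Scholze]\label{thm:BS}
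Let $\Gr_{N,n}(A)$ be the set of finite projective submodules $L\subset W(A)^N$ such that the inclusion is an isogeny whose cokernel has length $n$ over $W(\kappa)$ after every base change $A\to\kappa$ to a perfect field. Then $\Gr_{N,n}$ is represented by the perfection of a projective $\bF_p$-scheme.
\end{theorem}

\subsection{Strategy of proof}

There are three steps after representability.

\subsubsection{The cells}
Choose regular parameters $x,y$ of $R$. We filter $R^r$ by free submodules with successive quotients $R/x$ and build a quotient of $R^r$ one layer at a time. The choices at each layer form a torsor under the $x$-torsion of the module already constructed. In equal characteristic this gives Gr\"obner cells as in \cite{ES87,CV08}; compare also the counting arguments in \cite{Lus55,Seg97}. The description shows that the general member of \emph{every} cell has a simple socle.

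\subsubsection{A height theorem}
A family of ideals over a perfect $k$-algebra $B$ is an ideal in $R_B=R\,\widehat\otimes_{W(k)}W(B)$. In general this ring is not Noetherian. We show that for the purpose of counting equations it behaves as if it had dimension $\dim B+2$.

\begin{theorem}[Theorem \ref{thm:height}]
Let $k$ be algebraically closed and let $B$ be the perfection of a finitely generated $k$-domain. Suppose that the zero locus of $g_1,\dots,g_c\in R_B$ is contained in the closed subset $\Spec B\subset\Spec R_B$. Then each of its irreducible components has dimension at least $\dim B+2-c$.
\end{theorem}

The proof uses local cohomology and a trace map, as in Hochster's treatment of the monomial conjecture in characteristic zero \cite{Hoc73}.

\subsubsection{Conclusion}
Following Ellingsrud--Str{\o}mme \cite{ES98} and Ellingsrud--Lehn \cite{EL99}, we pass from colength $n$ to colength $n+1$ through the space of nested pairs of ideals. The cells give upper bounds for the dimensions of its special strata. The height theorem takes the place of the moving point and gives a lower bound for the dimensions of its components. Together they prove irreducibility for $r=1$, and duality gives the general case.

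\section{Punctual Quot schemes}\label{sec:quot}

In this section we construct the moduli spaces over a base, so that the ring is allowed to vary. Let $A_0$ be the perfection of a finitely generated $k$-algebra, put $S=\Spec A_0$, and fix
\[
h\in (x,y)\subset W(A_0)\pot{x,y}.
\]
The letters $A$ and $B$ denote perfect $A_0$-algebras.

\subsection{The rings $R_A$}

We put
\begin{equation}
R_A=W(A)\pot{x,y}/(p-h),\qquad \m=(x,y)\subset R_A,\qquad V_A=R_A/x.
\end{equation}

\begin{lemma}\label{lem:rings}
The ring $R_A$ is $\m$-adically complete and separated, and $\gr_\m R_A=A[x,y]$. Every element has a unique expansion $\sum_{i,j}[a_{ij}]x^iy^j$ with $a_{ij}\in A$, functorially in $A$. The analogous statements hold for $V_A$, with $\gr V_A=A[y]$. In particular $y$ is a nonzerodivisor on $V_A$. Finally,
\[
(R_A/\m^N)\otimes_{W(A)}W(B)=R_B/\m^N
\]
for all $A\to B$ and all $N$.
\end{lemma}

\begin{proof}
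The initial form of $p-h$ for the $(x,y)$-adic filtration is $p$, a nonzerodivisor in $W(A)[x,y]$. So multiplication by $p-h$ preserves the order of a power series. Hence the ideal $(p-h)$ is closed and its initial ideal is $(p)$. This gives the first sentence, and the expansions follow by successive approximation. The same argument applies to $V_A=W(A)\pot{y}/(p-h(0,y))$. The last assertion holds because $R_A/\m^N$ is the cokernel of $p-h$ on the finite free $W(A)$-module $W(A)[x,y]/(x,y)^N$.
\end{proof}

\begin{remark}\label{rem:cohen}
Let $A_0=k$. Then $R_k$ is a complete regular local ring of dimension two. Since $R_k/p=k\pot{x,y}/(h)$, it has characteristic zero exactly when $p\nmid h$.

Conversely, let $\Lambda$ be a complete Noetherian local ring with residue field $k$ whose maximal ideal is generated by two elements. Cohen's theorem gives a surjection $W(k)\pot{x,y}\to\Lambda$ sending $x,y$ to these generators. As $p$ lies in the maximal ideal, it factors through $R_k$ for some $h$. If $\Lambda$ is regular of dimension two, then $R_k\to\Lambda$ is an isomorphism. So every ring in Theorem \ref{thm:main} is of the form $R_k$.
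\end{remark}

\subsection{Families of modules of finite length}

For a finitely generated $W(A)$-module $M$ we write $M_B=M\otimes_{W(A)}W(B)$. For $s\in\Spec A$ with residue field $\kappa(s)$, we call $M_s=M_{\kappa(s)}$ the fiber at $s$.

\begin{definition}
A \emph{family} over $A$ is a $W(A)$-module that is the cokernel of an isogeny. It has \emph{length $n$} if all its fibers have length $n$.
\end{definition}

Equivalently, a family is killed by a power of $p$ and has a resolution of length one by finite projective modules. Finite projective $A$-modules are families, because they lift to $W(A)$. The following facts are standard, compare \cite[Section 7]{BS17}.

\begin{lemma}\label{lem:families}
\leavevmode
\begin{enumerate}
\item A surjection from a finite projective $W(A)$-module onto a family has finite projective kernel. Families are stable under extensions, kernels of surjections and base change. Short exact sequences of families remain exact after base change.
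\item Let $Q$ be a family and $u\in Q$. The condition that $u$ vanishes in $Q_B$ is represented by a closed perfect subscheme of $\Spec A$. In particular, $u=0$ if it vanishes in the fibers at a dense set of points.
\item If $M$ is a finitely presented $W(A)$-module killed by a power of $p$, then $s\mapsto\len M_s$ is upper semicontinuous. If all fibers vanish, then $M=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is Schanuel's lemma, and stability under extensions is the horseshoe lemma. Given a surjection $Q\to Q''$ of families, choose a finite free module $P$ surjecting onto $Q$, and let $L\subset L''$ be the kernels of $P\to Q$ and $P\to Q''$. Then $\ker(Q\to Q'')=L''/L$ is a family. An isogeny remains an isogeny after base change, and it remains injective because $W(B)$ is $p$-torsion free. Thus $\Tor_1^{W(A)}(Q,W(B))=0$.

(2) We may work locally and assume that $Q$ is the cokernel of a square matrix $\beta$. Choose $c$ such that $p^c\beta^{-1}$ is integral, and choose a lift $\tilde u$ of $u$. Then $u$ vanishes in $Q_B$ if and only if $p^c\beta^{-1}\tilde u$ vanishes modulo $p^cW(B)$. This is the vanishing of finitely many Witt coordinates. The last assertion follows since $A$ is reduced.

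(3) We have $\len M_s\geq c$ if and only if the zeroth Fitting ideal of $M$ maps to zero in $W_c(\kappa(s))$, which is a closed condition. The last assertion is Nakayama's lemma.
\end{proof}

In particular, $R_A/\m^N$ and $V_A/y^N$ are families, being successive extensions of copies of $A$.

\subsection{Representability}

\begin{definition}
Let $\Quot^n_r(A)$ be the set of $R_A$-module quotients $Q=R_A^r/F$ that are killed by a power of $\m$ and are families of length $n$. A map $A\to B$ sends $Q$ to $Q_B$. If $A_0=k$ and $R=R_k$, we also write $\Quot^n(R^r)$ for this functor.
\end{definition}

The module $Q_B$ is a quotient of $R_B^r$ by Lemma \ref{lem:rings}. The same lemma shows that $\Quot^n(R^r)$ does not depend on the presentation of $R$. Every fiber of $Q$ is killed by $\m^n$, so $\m^nQ=0$ by Lemma \ref{lem:families}(2).

\begin{proposition}\label{prop:rep}
The functor $\Quot^n_r$ is represented by a closed perfect subscheme of $\Gr_{N,n}\times S$ for some $N$. In particular, $\Quot^n_r\to S$ is the perfection of a projective morphism.
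\end{proposition}

\begin{proof}
The $W(A)$-module $P=(W(A)[x,y]/(x,y)^n)^r$ is free, say of rank $N$. By Lemma \ref{lem:families}(1), the set $\Quot^n_r(A)$ consists of those $L\in\Gr_{N,n}(A)$ for which
\[
xL\subset L,\qquad yL\subset L,\qquad (p-h)P\subset L.
\]
These conditions say that finitely many elements of $P/L$ vanish. They are closed by Lemma \ref{lem:families}(2).
\end{proof}

For a module $Q$ of finite length over $R_\kappa$, with $\kappa$ a perfect field, let $\sigma(Q)$ be the dimension of its socle.

\begin{lemma}\label{lem:generators}
Let $Q=R_A^r/F$ be a point of $\Quot^n_r(A)$.
\begin{enumerate}
\item The $A$-module $F/\m F$ is finitely presented and its formation commutes with base change. Elements of $F$ that generate $F/\m F$ generate $F$.
\item The fiber of $F/\m F$ at $s$ has dimension $r+\sigma(Q_s)$. In particular, $s\mapsto\sigma(Q_s)$ is upper semicontinuous.
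\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $\bar F$ of $(R_A/\m^{n+1})^r\to Q$ is a family whose formation commutes with base change. Since $\m^{n+1}R_A^r\subset\m F$, we have $F/\m F=\bar F/\m\bar F$. Moreover $F$ is finitely generated, and $\m$ lies in the Jacobson radical of $R_A$ by completeness. This proves (1).

For (2) we may assume that $A=\kappa$ is a field. Then $F$ has rank $r$ and projective dimension at most one, so $\dim F/\m F=r+\dim\Tor_1(F,\kappa)$. Now $\Tor_1(F,\kappa)=\Tor_2(Q,\kappa)$, and the Koszul complex on $x,y$ identifies this with the socle of $Q$.
\end{proof}

\section{The paving}\label{sec:paving}

We keep the notation of Section \ref{sec:quot}. We first stratify $\Quot^n_r$, then identify the strata, and finally determine the socle of their general members. For a module $M$ we write $M[x]$ for the kernel of $x$ on $M$.

\subsection{Types}

Let $e_0,\dots,e_{r-1}$ be the standard basis of $R_A^r$, and define $e_i$ for all $i\geq0$ by $e_{i+r}=xe_i$. Let $E_i$ be the free submodule with basis $e_i,\dots,e_{i+r-1}$. Then
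\begin{equation}
R_A^r=E_0\supset E_1\supset\cdots,\qquad E_i/E_{i+1}=V_Ae_i,\qquad xE_i=E_{i+r}.
\end{equation}
For $Q\in\Quot^n_r(A)$ let $Q^i$ be the image of $E_i$ in $Q$. It vanishes for $i\geq rn$.

\begin{definition}
Let $m=(m_0,m_1,\dots)$ be a sequence of nonnegative integers with sum $n$. We say that $Q$ has \emph{type $m$} if, for every $i$, the kernel of $V_Ae_i\to Q^i/Q^{i+1}$ is $y^{m_i}V_Ae_i$. We denote the set of such quotients by $C_m(A)$.
\end{definition}

By Lemma \ref{lem:families}(1), this defines a subfunctor $C_m\subset\Quot^n_r$. Over a field $\kappa$ every quotient has a type, because $V_\kappa$ is a discrete valuation ring. Only finitely many types occur. We order them by comparing all partial sums $m_0+\dots+m_i$.

\begin{lemma}\label{lem:types}
The points of $\Quot^n_r$ of type at least $m$ form a closed subset. The points of type $m$ form a locally closed perfect subscheme, which represents $C_m$.
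\end{lemma}

\begin{proof}
The partial sums of the type are the lengths of the fibers of the finitely presented modules $Q/Q^{i+1}$. So the topological assertions follow from Lemma \ref{lem:families}(3).

It remains to show that $Q\in\Quot^n_r(A)$ has type $m$ if all its fibers do. Write $Q/Q^1$ as the quotient of $V_A/y^{n+1}$ by an ideal $J$. In each fiber, $J$ generates the ideal $(y^{m_0})$. By Lemma \ref{lem:families}(2), applied to $V_A/y^{m_0}$, we have $J\subset(y^{m_0})$. The image of $J$ in $y^{m_0}V_A/y^{m_0+1}V_A\cong A$ is an ideal that lies in no prime. Hence $J=(y^{m_0})$ and $Q/Q^1=V_A/y^{m_0}$. By Lemma \ref{lem:families}(1), the module $Q^1$ is a family whose formation commutes with base change. It is a quotient of $E_1$ whose fibers have type $(m_1,m_2,\dots)$, and we repeat the argument.
\end{proof}

\subsection{Adding one layer}

Put $m'=(m_1,m_2,\dots)$ and identify $E_1$ with $R_A^r$ by means of its basis $e_1,\dots,e_r$. Then $Q\mapsto Q^1$ defines a morphism $C_m\to C_{m'}$. We describe its fibers.

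Fix $Q'=E_1/F'$ in $C_{m'}(A)$, and put $N=E_0/F'$. There is an exact sequence
\begin{equation}\label{eq:N}
0\to Q'\to N\to V_A\to 0,
\end{equation}
in which $e_0$ maps to $1$.

\begin{lemma}\label{lem:layer}
\leavevmode
\begin{enumerate}
\item The sequence \eqref{eq:N} induces an exact sequence
\[
0\to Q'[x]\to N[x]\to y^{m_r}V_A\to0.
\]
\item The rule $u\mapsto Q=N/R_Au$ is a bijection from the set of $u\in N[x]$ that map to $y^{m_0}\in V_A$ onto the set of $Q\in C_m(A)$ with $Q^1=Q'$.
\item For such $Q$, there is an exact sequence, functorial in $A$,
\begin{equation}\label{eq:torsion}
0\to Q'[x]\to Q[x]\to y^{m_r}V_A/y^{m_0}V_A\to0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the snake lemma to multiplication by $x$ on \eqref{eq:N}. The connecting map $V_A\to Q'/xQ'$ sends $v$ to $ve_r$. The submodule $xQ'$ is the image of $xE_1=E_{r+1}$. Since $Q'$ has type $m'$, the kernel of the connecting map is $y^{m_r}V_A$. This proves (1).

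A quotient $Q=E_0/F$ as in (2) is the same as a submodule $F$ with $F\cap E_1=F'$ whose image in $V_A$ is $y^{m_0}V_A$. Indeed, $Q$ is then an extension of $V_A/y^{m_0}$ by $Q'$, so it is a family killed by a power of $\m$. Equivalently, $F/F'\subset N$ maps isomorphically onto $y^{m_0}V_A$. As $y$ is a nonzerodivisor on $V_A$, the module $y^{m_0}V_A$ is isomorphic to $R_A/x$, with generator $y^{m_0}$. Its lifts to $N$ therefore correspond to the lifts of this generator that are killed by $x$. This proves (2).

For (3), apply the snake lemma to $0\to Q'\to Q\to V_A/y^{m_0}\to0$. The connecting map is induced by the one computed above.
\end{proof}

\begin{lemma}\label{lem:coordinates}
Let $Q\in C_m(A)$ and put $c=m_0+\dots+m_{r-1}$. There are $w_1,\dots,w_c\in Q[x]$ such that for every $A\to B$ the map
\[
B^c\to Q_B[x],\qquad (b_1,\dots,b_c)\mapsto\sum_j[b_j]w_j
\]
is bijective.
\end{lemma}

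\begin{proof}
We may assume $A\neq0$. We use induction on the last index at which $m$ is nonzero, the case $m=0$ being trivial. By Lemma \ref{lem:layer} we have $m_0\geq m_r$. Take the $m_1+\dots+m_r$ elements given for $Q'=Q^1$. Choose $w\in Q[x]$ lifting $y^{m_r}$ in \eqref{eq:torsion}, and add the elements $y^jw$ for $0\leq j<m_0-m_r$. The assertion follows from \eqref{eq:torsion} over $B$ and the uniqueness of Teichm\"uller expansions in $V_B$.
\end{proof}

\begin{theorem}\label{thm:paving}
The scheme $C_m$ is empty unless $m_i\geq m_{i+r}$ for all $i$. If these inequalities hold, then $C_m\cong\bA^{d(m)}_S$, where
\begin{equation}\label{eq:dim}
d(m)=rn-\sum_{j=0}^{r-1}(r-j)m_j.
\end{equation}
These cells pave $\Quot^n_r$, and their generating series is \eqref{eq:series}.
\end{theorem}

\begin{proof}
We use the same induction, starting from $C_0=S$. If $C_{m'}$ is empty, or if $m_0<m_r$, then $C_m$ is empty by Lemma \ref{lem:layer}(1) and (2). Otherwise write $C_{m'}=\Spec A$, and let $Q'$ be the universal quotient. By Lemma \ref{lem:layer}(1) there is an element $u_0\in N[x]$ lifting $y^{m_0}$. For any $A\to B$, the fiber of $C_m(B)\to C_{m'}(B)$ is then identified with $u_0+Q'_B[x]$. Lemma \ref{lem:coordinates} gives
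\[
C_m\cong C_{m'}\times\bA^{m_1+\dots+m_r}.
\]
Thus $C_m$ is an affine space over $S$ of dimension
\[
\sum_{i\geq0}(m_{i+1}+\dots+m_{i+r})=\sum_{j\geq0}\min(j,r)\,m_j=d(m).
\]
By Lemma \ref{lem:types}, any total order refining the order on types gives a paving.

The types that occur correspond to $r$-tuples of partitions $\lambda^{(j)}=(m_j,m_{j+r},\dots)$ with $0\leq j<r$. The partition $\lambda^{(j)}$ has $m_j$ columns. By \eqref{eq:dim}, a column of size $a$ contributes $a$ to $n$ and $ra-(r-j)$ to $d(m)$. This gives \eqref{eq:series}.
\end{proof}

\begin{remark}\label{rem:top}
Let $n\geq1$. By \eqref{eq:dim} we have $d(m)\leq rn-1$, with equality for exactly one cell. Its type has $m_0=\dots=m_{r-2}=0$ and $m_{r-1}=1$. At its points $Q/xQ=Q/Q^r$ has length one, so $Q$ is cyclic with curvilinear annihilator.
\end{remark}

\subsection{The general member of a cell}

\begin{proposition}\label{prop:socle}
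Let $A_0=k$ and $n\geq1$. In every nonempty cell $C_m$, the quotients with $\sigma(Q)=1$ form a dense open subset. Moreover $\sigma(Q)\leq m_0+\dots+m_{r-1}$ at every point of $C_m$.
\end{proposition}

\begin{proof}
The socle is contained in $Q[x]$, which has the same length as $Q/xQ=Q/Q^r$. This gives the bound.

The locus $\sigma=1$ is open by Lemma \ref{lem:generators}, and $C_m$ is irreducible. So it suffices to find one $Q\in C_m(k)$ for which $Q[x]$ is cyclic over the discrete valuation ring $V_k$. We construct it by induction, starting from the zero module. Choose $Q'\in C_{m'}(k)$ such that $Q'[x]$ is generated by one element $\tau$.

If $m_0=m_r$, any $Q$ above $Q'$ has $Q[x]=Q'[x]$ by \eqref{eq:torsion}. If $m_0>m_r$, choose $w\in N[x]$ lifting $y^{m_r}$ and put
\[
u=y^{m_0-m_r}w-\tau,\qquad Q=N/R_ku.
\]
By \eqref{eq:torsion}, the module $Q[x]$ is generated by $w$ and $\tau$. Since $\tau=y^{m_0-m_r}w$ in $Q$, it is generated by $w$.
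\end{proof}

\section{A height theorem over the Witt vectors}\label{sec:height}

In this section and the next, $A_0=k$ is algebraically closed and $R=R_k$ has characteristic zero. We identify $\Spec B$ with the closed subset $V(\m)\subset\Spec R_B$.

For a finitely generated ideal $\fa$ in any ring, we write $H^i_\fa$ for the cohomology of the extended \v{C}ech complex on a system of generators. It depends only on the radical of $\fa$, see \cite[Tag 0952]{Sta}. It commutes with localization and vanishes in degrees above the number of generators. In the degree equal to the number of generators, it commutes with arbitrary base change.

\begin{theorem}\label{thm:height}
Let $B$ be the perfection of a finitely generated $k$-domain of dimension $d$. Let $g_1,\dots,g_c\in R_B$ and suppose that $Z=V(g_1,\dots,g_c)$ is contained in $\Spec B$. Then every irreducible component of $Z$ has dimension at least $d+2-c$.
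\end{theorem}

\begin{proof}
Consider a component of dimension $\delta$. Choose a closed point $z$ on it that lies on no other component, and let $\n\subset R_B$ be the corresponding maximal ideal. There are $b_1,\dots,b_\delta\in B$ such that $z$ is an isolated point of $Z\cap V(b_1,\dots,b_\delta)$. Noether normalization gives an integral extension
\[
B_0=k[t_1,\dots,t_d]^{\perf}\subset B,
\]
finite on fraction fields, under which $z$ maps to the origin. Put $\fa=(x,y,[t_1],\dots,[t_d])$. In the local ring $(R_B)_\n$, both $\fa$ and $(g_1,\dots,g_c,[b_1],\dots,[b_\delta])$ have the maximal ideal as their radical. Hence the inequality $c+\delta\geq d+2$ will follow from
\begin{equation}\label{eq:nonvanishing}
H^{d+2}_\fa(R_B)_\n\neq0.
\end{equation}

We first show that $H^{d+2}_\fa(R_{B_0})$ is not killed by any integer $e\geq1$. Since $R$ has characteristic zero, there is $\nu\geq1$ with $e\notin(x^\nu,y^\nu)R$. Write $T_i=[t_i]$ and $T=T_1\cdots T_d$. If $e$ killed the \v{C}ech class of $1/(x^\nu y^\nu T)$, then for some $j\geq0$ we would have
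\[
e(xyT)^j\in(x^{\nu+j},y^{\nu+j},T_1^{j+1},\dots,T_d^{j+1})R_{B_0}.
\]
By Lemma \ref{lem:rings},
\[
R_{B_0}/(x^{\nu+j},y^{\nu+j})=\big(R/(x^{\nu+j},y^{\nu+j})\big)\big[T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\big].
\]
Comparing coefficients of $T^j$ gives $e(xy)^j\in(x^{\nu+j},y^{\nu+j})R$. As $x,y$ is a regular sequence in $R$, this forces $e\in(x^\nu,y^\nu)R$, a contradiction.

The fraction field of $B_0$ is perfect. Choose a finite Galois extension of it that contains $B$, with group $G$, and let $B'$ be the integral closure of $B_0$ in this extension. Then $B'$ is perfect, $B\subset B'$, and $(B')^G=B_0$ because $B_0$ is normal. The uniqueness of Teichm\"uller expansions gives $(R_{B'})^G=R_{B_0}$. Summation over $G$ is therefore an $R_{B_0}$-linear map $R_{B'}\to R_{B_0}$, and its restriction to $R_{B_0}$ is multiplication by $|G|$. By the previous paragraph,
\[
H':=H^{d+2}_\fa(R_{B'})\neq0.
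\]

Every element of $H'$ is killed by a power of $\fa$. So $H'$ has a nonzero localization at some prime containing $\fa$. These primes correspond to the points of $\Spec B'$ above the origin, and $G$ permutes them transitively. Since $G$ acts semilinearly on $H'$, the localization is nonzero at each of them. One of them lies above $\n$. Now
\[
H'=H^{d+2}_\fa(R_B)\otimes_{R_B}R_{B'},
\]
and \eqref{eq:nonvanishing} follows.
\end{proof}

\section{Irreducibility}\label{sec:irreducible}

We keep the assumptions of Section \ref{sec:height} and write $H_n=\Hilb^n(R)$ for $n\geq1$. We first give local equations for the space of nested ideals, then prove that $H_n$ is irreducible, and finally pass to higher rank.

\subsection{Hilbert--Burch matrices in families}

We use the Hilbert--Burch theorem in the following form, see \cite[Theorem 20.15]{Eis95}. A proper ideal of finite colength in $R$ has a minimal presentation by an $(a+1)\times a$ matrix, and it is generated by the maximal minors of this matrix. Conversely, let $M$ be such a matrix whose signed maximal minors $\Delta=(\Delta_0,\dots,\Delta_a)$ generate an ideal of finite colength. Then
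\begin{equation}\label{eq:HB}
0\to R^a\xrightarrow{M}R^{a+1}\xrightarrow{\Delta}(\Delta)\to0
\end{equation}
is exact.

\begin{lemma}\label{lem:HB}
Every closed point $s\in H_n$ has an affine open neighborhood $\Spec A$ on which the universal ideal $I\subset R_A$ is generated by the maximal minors of an $(a+1)\times a$ matrix $M$ over $R_A$.
\end{lemma}

\begin{proof}
Let $I_s\subset R$ be the ideal corresponding to $s$. Lift minimal generators of $I_s$ to a row vector $f=(f_0,\dots,f_a)$ with entries in $I$. By Lemma \ref{lem:generators}, these entries generate $I$ after shrinking $\Spec A$.

Let $\fp$ be the kernel of the surjection $R_A\to R$ given by $s$. We claim that $I\cap\fp=\fp I$. By Lemma \ref{lem:families}(1), the map
\[
(I/\m^n)\otimes_{W(A)}W(k)\to R/\m^n
\]
is injective. Hence $I\cap\fp\subset\fp I+(\m^n\cap\fp)$. The ideal $\fp$ consists of the Teichm\"uller series all of whose coefficients vanish at $s$. Therefore $\m^n\cap\fp=\m^n\fp\subset\fp I$, which proves the claim.

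Lift the relation matrix of $I_s$ to a matrix $M$ over $R_A$. The entries of $fM$ lie in $I\cap\fp=\fp I$. After changing $M$ by a matrix with entries in $\fp$, we may thus assume that $fM=0$. Let $\Delta$ be the vector of signed maximal minors of $M$.

The module $R_A/((\Delta)+\m^{n+1})$ has length $n$ at $s$. By Lemma \ref{lem:families}(3) we may shrink $\Spec A$ so that all its fibers have length at most $n$. Let $s'$ be any closed point. Then $\m^n\subset(\Delta_{s'})+\m^{n+1}$ in $R$, and so $\m^n\subset(\Delta_{s'})$. Thus \eqref{eq:HB} is exact at $s'$, and $f_{s'}$ induces a surjection $(\Delta_{s'})\to I_{s'}$. Since $R$ has depth two, this map is multiplication by an element of $R$. That element is a unit, because $I_{s'}$ has finite colength. Hence $(\Delta_{s'})=I_{s'}$ at all closed points.

It follows from Lemma \ref{lem:families}(2) that the $\Delta_i$ lie in $I$, and from Lemma \ref{lem:generators}(1) that they generate it.
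\end{proof}

\subsection{Nested ideals}

By Lemma \ref{lem:generators}, the modules $I/\m I$ define a finitely presented sheaf $\mathcal E$ on $H_n$. Let
\[
\varphi\colon P_n\to H_n
\]
be the perfection of the scheme of invertible quotients of $\mathcal E$. The fiber of $\varphi$ at $I$ is $\bP^{\sigma(R/I)}$.

An $A$-point of $P_n$ is an ideal $I\in H_n(A)$ together with an invertible $A$-module quotient $I\to\mathcal L$. If $I'$ is the kernel, then $R_A/I'$ is an extension of $R_A/I$ by $\mathcal L$, hence a family of length $n+1$. This defines a morphism
\[
\psi\colon P_n\to H_{n+1}.
\]
It is surjective, because every nonzero module of finite length has a simple submodule.

\begin{proposition}\label{prop:lower}
If $H_n$ is irreducible, then every irreducible component of $P_n$ has dimension at least $n$.
\end{proposition}

\begin{proof}
Choose $\Spec A$, $M$ and $\Delta$ as in Lemma \ref{lem:HB}. By Remark \ref{rem:top}, the domain $A$ has dimension $n-1$. The generators $\Delta_0,\dots,\Delta_a$ of $I$ embed $\varphi^{-1}(\Spec A)$ as a closed subscheme of $\bP^a_A$. Since \eqref{eq:HB} is exact at all closed points, its underlying set is defined by the equations $zM\equiv0\pmod\m$, where $z=(z_0:\dots:z_a)$.

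By symmetry it suffices to consider the chart $z_0=1$. Its coordinate ring is $B=A[z_1,\dots,z_a]^{\perf}$, a domain of dimension $n-1+a$. In $R_B$ define
\begin{equation}
g_0=\Delta_0,\qquad g_j=\sum_{i=0}^a[z_i]M_{ij}\quad(1\leq j\leq a).
\end{equation}

We claim that every prime $\mathfrak q\subset R_B$ containing $g_0,\dots,g_a$ contains $\m$. Suppose not. Since $\m^n\subset(\Delta)$, the vector $\Delta$ is nonzero over the residue field of $\mathfrak q$. Over this field $M$ has rank $a$, so its left kernel is the line spanned by $\Delta$. This kernel also contains $(1,[z_1],\dots,[z_a])$. That is impossible because $\Delta_0\in\mathfrak q$, and the claim follows.

Thus $V(g_0,\dots,g_a)\subset\Spec B$. The image of $g_0$ in $B$ vanishes, since $n\geq1$. So $V(g_0,\dots,g_a)$ is exactly our chart of $P_n$. By Theorem \ref{thm:height}, its components have dimension at least
\[
(n-1+a)+2-(a+1)=n.\qedhere
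\]
\end{proof}

\begin{theorem}\label{thm:hilb}
For every $n\geq1$, the schemes $H_n$ and $P_n$ are irreducible, of dimensions $n-1$ and $n$ respectively.
\end{theorem}

\begin{proof}
The scheme $H_1$ is a point. Suppose that $H_n$ is irreducible. Its dimension is $n-1$ by Remark \ref{rem:top}. Let $H_n^{(i)}$ be the locally closed subset on which $\sigma(R/I)=i$.

The subset $H_n^{(1)}$ is open and dense by Proposition \ref{prop:socle}. On this reduced scheme $\mathcal E$ has constant rank two, so it is locally free. Hence $\varphi^{-1}(H_n^{(1)})$ is irreducible of dimension $n$.

Let $i\geq2$. If $H_n^{(i)}$ meets a cell $C_m$, then Proposition \ref{prop:socle} shows that $m_0\geq i$ and that the intersection lies in a proper closed subset of $C_m$. Since $\dim C_m=n-m_0$, we obtain
\[
\dim H_n^{(i)}\leq n-i-1,\qquad \dim\varphi^{-1}(H_n^{(i)})\leq n-1.
\]
By Proposition \ref{prop:lower}, every component of $P_n$ therefore meets the irreducible open subset $\varphi^{-1}(H_n^{(1)})$. So $P_n$ is irreducible of dimension $n$. Its image $H_{n+1}$ under $\psi$ is irreducible as well, which completes the induction.
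\end{proof}

\subsection{Higher rank}

For a family $Q$ over $A$, put $Q^\vee=\Ext^1_{W(A)}(Q,W(A))$. This is the cokernel of the transposed isogeny. So it is a family of the same length, and its formation commutes with base change. An $R_A/\m^n$-module structure on $Q$ induces one on $Q^\vee$. For $A=k$ we have
\[
Q^\vee=\Hom_{W(k)}\big(Q,W(k)[1/p]/W(k)\big).
\]
This is an exact duality on $R$-modules of finite length. It exchanges nonzero cyclic modules and modules with simple socle.

\begin{theorem}\label{thm:quot}
For all $n,r\geq1$, the scheme $\Quot^n(R^r)$ is irreducible of dimension $rn-1$.
\end{theorem}

\begin{proof}
Let $Y$ be the set of closed points at which $Q$ is cyclic. By Lemma \ref{lem:rings}, the functor $A\mapsto(R_A/\m^n)^r$ is represented by an affine space $J$. Over $H_n\times J$ there is a universal map $R_A^r\to R_A/I$. By Lemma \ref{lem:families}(3), it is surjective on an open subset $U$, which is nonempty. The scheme $U$ is irreducible by Theorem \ref{thm:hilb}, and the resulting morphism $U\to\Quot^n(R^r)$ maps $U(k)$ onto $Y$. Hence the closure $\overline Y$ is irreducible.

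By Proposition \ref{prop:socle}, the closed points with $\sigma(Q)=1$ are dense in $\Quot^n(R^r)$. It remains to show that they lie in $\overline Y$. For such a point we have $Q\cong(R/I_s)^\vee$ for some $s\in H_n(k)$. Choose an affine open neighborhood $\Spec A\subset H_n$ of $s$, with universal ideal $I$. Lift the surjection $R^r\to Q$ to a map
\[
R_A^r\to(R_A/I)^\vee.
\]
After shrinking $\Spec A$, this map is surjective. It defines a morphism $\Spec A\to\Quot^n(R^r)$ sending $s$ to the given point. The closed points $s'$ with $\sigma(R/I_{s'})=1$ are dense in $\Spec A$, and they map into $Y$. So the given point lies in $\overline Y$.

The dimension is given by Remark \ref{rem:top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:cohen} we have $R=R_k$ for some $h$ with $p\nmid h$. Parts (1) and (2) are Proposition \ref{prop:rep} and Theorem \ref{thm:paving}. The base change of $\Quot^n(R^r)$ to $\bar k$ is the corresponding scheme for $R_{\bar k}$, and this ring again has characteristic zero. So Theorem \ref{thm:quot} gives geometric irreducibility. The cell of dimension $rn-1$ is then open and dense, and Remark \ref{rem:top} describes its points.
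\end{proof}

\section{Varying the ring}

In this section we apply the results over a base to compare different rings. A family of Witt vector Grassmannians joining mixed and equal characteristic was used in a similar way by Bando \cite{Ban23} for Hecke categories.

\subsection{Comparison with equal characteristic}

\begin{theorem}\label{thm:cohomology}
Let $k$ be algebraically closed, let $R$ be as in Theorem \ref{thm:main}, and let $\ell\neq p$ be a prime. The graded ring $H^*(\Quot^n(R^r),\Z_\ell)$ is torsion free and concentrated in even degrees. It is isomorphic to $H^*(\Quot^n(k\pot{x,y}^r),\Z_\ell)$.
\end{theorem}

\begin{proof}
Write $R=W(k)\pot{x,y}/(p-h)$. Apply Section \ref{sec:quot} to $A_0=k[t]^{\perf}$ and the series $[t]h$. We obtain the perfection $\pi\colon\Quot^n_r\to S=\bA^1_k$ of a projective morphism. Its fibers at $1$ and $0$ are the two schemes in the statement.

By Theorem \ref{thm:paving}, the source is paved by affine spaces over $S$. The direct image with compact supports of $\Z_\ell$ along $\bA^d_S\to S$ is $\Z_\ell(-d)[-2d]$. The excision sequences show that $R^i\pi_*\Z_\ell$ vanishes for odd $i$, and that for even $i$ it is a successive extension of constant free sheaves. Hence $\bigoplus_iR^i\pi_*\Z_\ell$ is a lisse sheaf of torsion-free graded rings on the connected scheme $S$. Its stalks at $0$ and $1$ are isomorphic as graded rings. Proper base change identifies them with the two cohomology rings.
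\end{proof}

\subsection{Artinian rings of embedding dimension two}

\begin{corollary}\label{cor:witt}
Let $k$ be algebraically closed. Let $\Lambda$ be an Artinian local ring of length $n$ with residue field $k$ whose maximal ideal is generated by two elements. Then there are a domain $A$, the perfection of a finitely generated $k$-algebra, and a $W(A)$-algebra $Q$ with the following properties: $Q$ is a family of length $n$, its fiber at some closed point is $\Lambda$, and its fiber at every closed point of a dense open subset is $W_n(k)$.
\end{corollary}

\begin{proof}
By Remark \ref{rem:cohen}, the ring $\Lambda$ is a quotient of $W(k)\pot{x,y}/(p-h)$ for some $h$. Since $y^n=0$ in $\Lambda$, we may add $y^n$ to $h$ if necessary and assume that $h\notin(p,x)$.

Apply Section \ref{sec:quot} with $r=1$, $A_0=k[t]^{\perf}$ and the series $h+[t]x$. At every closed point of $S$ the resulting ring has characteristic zero. By Theorem \ref{thm:hilb}, the cell $\bA^{n-1}_S$ is dense in each closed fiber of $\Quot^n_1\to S$. So $\Quot^n_1$ is irreducible.

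The locus where $W(A)\to Q$ is surjective is open by Lemma \ref{lem:families}(3), and at its closed points the fiber of $Q$ is $W_n(k)$. To see that it is nonempty, choose $t\in k$ such that the coefficient of $x$ in $h+[t]x$ is a unit, and take the ideal $(y,x^n)$. In the quotient, $p$ generates the maximal ideal, so $W(k)$ surjects onto it. Now let $\Spec A$ be an affine open neighborhood of the point defined by $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:gerstenhaber}
Let $\Lambda$ be an Artinian local ring whose maximal ideal is generated by two elements. Every faithful $\Lambda$-module $M$ satisfies $\len M\geq\len\Lambda$.
\end{corollary}

\begin{proof}
We may assume that $M$ has finite length $n\geq1$. If the residue field has characteristic zero, then $\Lambda$ is generated by two elements over a coefficient field, and the statement is Gerstenhaber's theorem \cite{Ger61}.

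Suppose that the residue characteristic is $p$. There is a flat local extension of $\Lambda$ with algebraically closed residue field $k$ whose maximal ideal is generated by that of $\Lambda$, see \cite[$0_{\mathrm{III}}$, Proposition 10.3.1]{EGA}. Such an extension preserves lengths and faithfulness. By Remark \ref{rem:cohen} we may therefore assume that $\Lambda$ is a quotient of $R=R_k$. A choice of generators makes $M$ a point of $\Quot^n(R^r)$ for some $r$.

For a quotient $Q$ of $R^r$, the ring $R/\Ann Q$ is the image of
\[
R\to Q^{\oplus r},\qquad 1\mapsto(e_0,\dots,e_{r-1}).
\]
By Lemma \ref{lem:families}(3), applied to the cokernel of this map in families, the locus where $\len(R/\Ann Q)>n$ is open. If $\sigma(Q)=1$, then $Q^\vee$ is cyclic with the same annihilator as $Q$, so $\len(R/\Ann Q)=n$. These points are dense by Proposition \ref{prop:socle}. Hence the open locus is empty, and $\len\Lambda=\len(R/\Ann M)\leq n$.
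\end{proof}

\end{document}
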